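\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bP}{{\bf P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Hawking Radiation as Tunneling with Back-Reaction beyond Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Medved and Vagenas \cite{MV} have shown how back-reaction turns the tunneling probability into $\exp(\Delta S)$ when the geometry stays within a static family. In this letter we remove that restriction for the Schwarzschild black hole. We find in closed form, to all orders in the back-reaction, the exponent for emitting a null shell of arbitrary angular profile together with its Robinson--Trautman wave train. This exponent is a lower bound for the total probability of emitting the shell, and the entropy change with recoil is an upper bound. The bounds meet precisely for the profiles of Kinnersley's photon rocket. For a general profile we obtain the complete second-order exponent, which falls below $\Delta S$. For a single massless quantum, the familiar second-order correction reverses its sign.
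\end{abstract}

\newpage

\section*{}

\par
In the tunneling picture \cite{KW,KK,PW,SP},\footnote{See \cite{Rev} for a review.} a quantum of Hawking radiation \cite{Haw} reaches the exterior of a black hole along a path that classical mechanics forbids. The imaginary part of the action on this path gives the exponent of the emission probability. Because the calculation follows one emission event, it can keep track of what that event does to the hole. Imposing energy conservation then replaces the Boltzmann factor by $\exp(\Delta S)$, where $\Delta S$ is the change in the Bekenstein--Hawking entropy.

\par
This result was first obtained for self-gravitating spherical shells \cite{KK,PW}. Medved and Vagenas (MV) \cite{MV} recovered it for a generic static metric from the Hamilton--Jacobi method of \cite{Van}. It has since been tied to the first law in a wide class of theories \cite{SK,Pil,Agu}, and Massar and Parentani \cite{MP} have argued that the change in horizon area governs every emission process. However, the explicit calculations that we know of let the geometry move only within a stationary family of metrics. A hole that emits anisotropically does not stay in such a family, since it recoils and radiates gravitational waves. For this reason, tunneling studies without symmetry have had to set the back-reaction aside \cite{ST}. The neglected effects are not small. For an emitted energy $E$, both enter the exponent at order $E^2$, just as the spherical correction does.

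\par
Our objective is to include them. We shall extend the MV calculation to an exact non-spherical geometry, establish which probability it computes, and then determine how far the formula $\exp(\Delta S)$ survives.

\par
We first recall the MV result. With $G=c=1$, write a probability as $\Gamma=\exp[(W+o(1))/\hbar]$, so that $W=-2\Im I$ for a tunneling action $I$.\footnote{The limit $\hbar\to0$ is taken at fixed classical masses, energies and observation time. The observation time is sent to infinity afterwards. Ordinary thermal quanta then affect only the prefactor.} A test quantum of energy $\delta E$ has $2\Im I=\beta\,\delta E$, where $\beta=8\pi M$ for a Schwarzschild hole of mass $M$. MV let each increment of energy tunnel through the geometry left by the preceding increments, which gives
\be
W_{MV}=-\int_0^E\beta(M-E')\,dE'=4\pi\left[(M-E)^2-M^2\right].
\label{mv}
\ee

\par
Now let the hole, initially at rest and with no radiation incident on it, emit a thin radial shell of neutral null dust.\footnote{That is, $N$ massless quanta in a specified wave-packet state, with $N\to\infty$ and $\hbar N\ln N\to0$.} The shell carries an energy $\eps(\bn)$ per unit solid angle in the direction $\bn$. We take $\eps$ to be smooth with $0\le4\pi\eps<M$, and otherwise arbitrary. Angular brackets will denote averages over the unit sphere. The energy and momentum of the shell, and the invariant mass of what is left behind, are
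\be
E=4\pi\langle\eps\rangle\;,\qquad \bP=4\pi\langle\eps\,\bn\rangle\;,\qquad \mu=\sqrt{(M-E)^2-\bP^2}\;.
\ee
Two probabilities must be distinguished. The \emph{exclusive} exponent $W_{ex}$ refers to emission of the shell together with one particular train of gravitational waves, constructed below. The \emph{inclusive} exponent $W$ refers to emission of the shell together with anything at all. We will show that, to all orders in $E/M$,
\be
W_{ex}=4\pi\left[\left\langle(M-4\pi\eps)^{2/3}\right\rangle^3-M^2\right],
\label{main}
\ee
\be
W_{ex}\;\le\;W\;\le\;4\pi\left[\mu^2-M^2\right].
\label{bounds}
\ee
For constant $\eps$, all three quantities reduce to equation (\ref{mv}). We will also find every profile for which the two bounds coincide, and evaluate $W$ through order $E^2$ for all profiles.

\par
The geometry that we need belongs to the Robinson--Trautman class \cite{RT},
\be
ds^2=-\left(K+2r\,\partial_u\ln Q-\frac{2M}{r}\right)du^2-2\,du\,dr+r^2Q^2d\Omega^2\;.
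\label{metric}
\ee
Here $Q(u,\bn)>0$, $K=Q^{-2}(1-\nabla^2\ln Q)$, and $\nabla^2$ is the Laplacian of the unit sphere. This metric solves the Einstein equations with outgoing null dust, $T_{uu}=\Phi(u,\bn)/(r^2Q^3)$, provided that\footnote{This is equation (2) of \cite{PS}, with a constant mass parameter and with $f=1/Q$, $n^2=\Phi/Q^3$ in the notation used there.}
\be
M\,\partial_uQ^3=\frac14\,Q\,\nabla^2K-4\pi\Phi\;.
\label{rt}
\ee
At large distance the areal radius is $R=rQ$, and the Bondi time $U$ obeys $dU=du/Q$. Hence $T_{UU}=Q\Phi/R^2$, and $\Phi\,du\,d\Omega$ is the energy that the dust delivers to infinity.

\par
For $u<0$ we set $Q=1$, which is the Schwarzschild metric of mass $M$. This region contains all of past null infinity, so there is no incoming radiation. Next we concentrate $\Phi$ in a short interval of $u$, keeping $\int\Phi\,du=\eps$. The first term on the right of equation (\ref{rt}) stays bounded, and its integral vanishes with the length of the interval. Just behind a thin shell, therefore,
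\be
M\,Q^3(0^+,\bn)=M-4\pi\eps(\bn)\;.
\label{jump}
\ee
For $u>0$ the spacetime is a vacuum, and equation (\ref{rt}) becomes
\be
6M\,\partial_uQ^2=\nabla^2K\;.
\label{calabi}
\ee

\par
Chru\'sciel has proved that, for $M>0$ and any smooth positive initial data, equation (\ref{calabi}) has a smooth solution for all $u\ge0$, which converges exponentially to one of constant $K$ \cite{Chr}. The metric can be joined, with finite differentiability, to a Schwarzschild interior across the horizon $u=\infty$ \cite{CS}. The functions of constant $K$ are
\be
Q_\infty=\frac{a}{\gamma(1-\bv\cdot\bn)}\;,\qquad\gamma=(1-v^2)^{-1/2}\;,
\label{qinf}
\ee
with $a>0$ and $v<1$. Rescaling $u$ and $r$ shows that each describes a Schwarzschild hole of velocity $\bv$, mass $m=Ma^3$ and retarded time $u/a$. Now $\langle Q_\infty^2\rangle=a^2$, while equation (\ref{calabi}) conserves $\langle Q^2\rangle$. As is well known \cite{Sin,MS}, the final mass is thus fixed without solving the equation:
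\be
m=M\langle Q^2\rangle^{3/2}=\left\langle(M-4\pi\eps)^{2/3}\right\rangle^{3/2}.
\label{mass}
\ee
The gravitational radiation emitted during $u>0$ is the wave train that enters the definition of $W_{ex}$.

\par
We can now carry out the MV procedure. Suppose that part of the shell has already left, so that equation (\ref{jump}) holds with a partial profile. Add a test quantum of energy $\delta E$ in the direction $\bn$. Since $g^{uu}=0$, the function $I=-\varpi u$ solves its Hamilton--Jacobi equation exactly, and $dU=du/Q$ gives $\varpi=\delta E/Q(0^+,\bn)$. The imaginary part arises from continuing $u$ around the horizon at $u=\infty$. There the metric is Schwarzschild with mass $Ma^3$, and the energy conjugate to its retarded time $u/a$ is $a\varpi$. The test-particle result therefore gives
\be
2\Im I=8\pi Ma^3\cdot a\varpi=\beta(\bn)\,\delta E\;,\qquad
\beta(\bn)=\frac{8\pi M\langle Q^2\rangle^2}{Q(0^+,\bn)}\;.
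\label{beta}
\ee
The inverse temperature has become a function of direction. For an increment $\delta\eps$ of the profile, equation (\ref{jump}) gives $\delta Q^2=-8\pi\,\delta\eps/(3MQ)$, and so
\be
\int\beta(\bn)\,\delta\eps(\bn)\,d\Omega=-\,\delta\left[4\pi M^2\langle Q^2\rangle^3\right].
\label{exact}
\ee
The right side is an exact differential. The sum of the increments is therefore independent of the order in which the different directions are filled, and it yields equation (\ref{main}).

\par
So far we have only followed a prescription, and it does not say which final states are being counted. We now derive equation (\ref{main}) in a second way that settles this point. The derivation rests on two standard inputs of semi-classical gravity, which we assume for the rest of the letter.

\par
The first input is the statistical meaning of the entropy \cite{HH,Haw2,GH}, which MV used as a check on their result. A Schwarzschild hole of mass $m$ has $\exp[(4\pi m^2+o(1))/\hbar]$ states. No isolated system of the same invariant mass and of fixed size has more, to this accuracy. The evolution ${\cal U}$ is unitary and invariant under time reversal. If $\Pi_i$ and $\Pi_f$ project on the initial and final sets of states, and bars denote time reversal, it follows that
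\be
\Gamma(i\to f)=\frac{{\rm Tr}\,(\Pi_f\,{\cal U}\,\Pi_i\,{\cal U}^\dagger)}{{\rm Tr}\,\Pi_i}
=\frac{{\rm Tr}\,\Pi_f}{{\rm Tr}\,\Pi_i}\;\Gamma(\bar f\to\bar\imath)\;.
\label{recip}
\ee
The second input is that classically allowed processes are described by quantum fields on the corresponding classical solution. In particular, the outcome predicted by that solution has exponent zero, since fluctuations about it contribute only a prefactor.

\par
Let $i$ be the hole of mass $M$ with nothing incident on it. Let $f$ consist of the shell, the coherent state of the wave train, and any state of the recoiling hole of mass $m$. The ratio of traces in equation (\ref{recip}) then has exponent $4\pi(m^2-M^2)$. The reversed process is described by the metric (\ref{metric}) with $u\to-u$. In it, a quiescent hole of mass $m$ absorbs the incoming wave train and then the shell. Behind the shell the metric is exactly Schwarzschild with mass $M$. That region contains all of future null infinity, so \emph{nothing is radiated back out}.\footnote{The exterior of this solution is regular. Since $K$ and $\partial_u\ln Q$ are bounded for $u>0$, the component $g^{rr}=K+2r\,\partial_u\ln Q-2M/r$ is negative below some fixed radius. In the reversed solution, $r$ decreases there along every future-directed causal curve. No signal from the vicinity of $r=0$ can therefore reach the shell outside the final horizon.} Hence $\bar f\to\bar\imath$ is the classical outcome and has exponent zero. We conclude that $W_{ex}=4\pi(m^2-M^2)$, which is again equation (\ref{main}). This agrees with the area rule of \cite{MP}, applied to the complete final state.

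\par
The bounds (\ref{bounds}) now follow quickly. The exclusive final states are among the inclusive ones, so $W\ge W_{ex}$. For the upper bound, conservation of four-momentum requires everything other than the shell to have invariant mass $\mu$. The relevant final states thus number at most $\exp[(4\pi\mu^2+o(1))/\hbar]$, while $\Gamma(\bar f\to\bar\imath)\le1$. Equation (\ref{recip}) then gives $W\le4\pi(\mu^2-M^2)$. This last argument uses only the four-momentum of the emitted object, and so holds whatever that object is. It shows that equation (\ref{mv}) is too large, by at least $4\pi\bP^2$, whenever the emission carries momentum.

\par
Let us next determine when the bounds meet, that is, when $m=\mu$.\footnote{The use of H\"older's inequality to compare the Bondi mass with the final mass is familiar from \cite{Sin}. We need the case of equality in an arbitrary frame.} Put $F=(M-4\pi\eps)^{1/3}>0$, so that
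\be
m=\langle F^2\rangle^{3/2}\;,\qquad\left\langle F^3\,(1,\bn)\right\rangle=(M-E,-\bP)\;.
\ee
The four-vector on the right is timelike, with length $\mu$. A boost of velocity $\bv$ maps $(1,\bn)$ to $\lambda\,(1,\bn')$, where $\lambda=\gamma(1-\bv\cdot\bn)$ and $d\Omega'=\lambda^{-2}d\Omega$. If we define $F'(\bn')=\lambda F(\bn)$, then $\langle F^2\rangle$ is invariant and $\langle F^3(1,\bn)\rangle$ transforms as a vector. Choosing the rest frame of this vector, $\bv=-\bP/(M-E)$, we have
\be
\mu=\langle F'^3\rangle\;\ge\;\langle F'^2\rangle^{3/2}=m\;.
\ee
Equality holds if and only if $F'$ is constant. In the original frame this condition reads
\be
4\pi\eps(\bn)=M-\frac{\mu}{\gamma^3(1-\bv\cdot\bn)^3}\;,\qquad
0<\mu\le M\left(\frac{1-v}{1+v}\right)^{3/2},
\label{kin}
\ee
where the restriction on $\mu$ expresses $\eps\ge0$. These are the impulsive versions \cite{BH} of Kinnersley's photon rocket \cite{Kin}, which is known to emit no gravitational waves \cite{Dam}. For this four-parameter family the inclusive exponent is determined to all orders:
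\be
W=4\pi\left[(M-E)^2-\bP^2-M^2\right].
\label{kinW}
\ee
The same holds for a rocket of finite duration. There $Q$ has the form (\ref{qinf}) at every $u$, so that $\nabla^2K=0$, the dust carries off all of the lost four-momentum, and again $m=\mu$.

\par
For other profiles there is a gap between the bounds, and one may ask whether $W$ really drops below the upper one. To answer this, we compute $W$ through order $E^2$, holding the shape of the profile fixed. Let $X$ run over the energy-momentum eigenstates of whatever radiation accompanies the shell. Equation (\ref{recip}) gives, up to prefactors,
\be
\Gamma=\sum_X\exp\left[4\pi(m_X^2-M^2)/\hbar\right]p_X\;.
\label{sum}
\ee
Here $m_X$ is the mass of the remaining hole, and $p_X$ is the probability that this hole absorbs the reversed shell and the reversed $X$ with no outgoing radiation. Conservation of four-momentum gives
\be
m_X^2=(M-E-E_X)^2-(\bP+\bP_X)^2\;.
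\ee
The radiation states have subexponential multiplicity, $p_X\le1$, and the lower bound (\ref{main}) differs from the upper one by $O(E^2)$. Only energies $E_X=O(E^2/M)$ can therefore contribute to the exponent. For these,\footnote{The angular momentum of $X$ is $O(E^2)$. The compensating spin of the hole changes its entropy only at order $E^4/M^2$.}
\be
4\pi m_X^2=4\pi\mu^2-\beta E_X+O(E^3/M)\;,\qquad\beta=8\pi M\;.
\ee
Thus the sum over $X$ places the \emph{incoming} radiation of the reversed process in a thermal state at the Hawking temperature. What remains to be found is the probability that no radiation goes out.

\par
To the required order, the gravitons are linear fields on the Schwarzschild background, driven by the infalling dust. Other light fields are not driven and affect only the prefactor. Each outgoing graviton mode of frequency $\omega$ has an annihilation operator
\be
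b_{out}={\cal R}\,b_{in}+{\cal T}\,b_{hor}+\alpha\;,\qquad|{\cal R}|^2+|{\cal T}|^2=1\;.
\ee
The operators $b_{in}$ and $b_{hor}$ describe waves arriving from infinity and from the horizon, and $\alpha$ is the classical amplitude radiated by the plunging dust. The modes $b_{in}$ are thermal by the preceding paragraph, and the modes $b_{hor}$ are independently thermal by Hawking's calculation. Both have occupation number $\bar n=(e^{\beta\omega}-1)^{-1}$. Hence the outgoing mode is in a thermal state displaced by $\alpha$. Its vacuum probability is the Gaussian integral
\be
\int\frac{d^2z}{\pi\bar n}\,e^{-|z|^2/\bar n}\,e^{-|z+\alpha|^2}
=\frac{1}{1+\bar n}\exp\left[-\left(1-e^{-\beta\omega}\right)|\alpha|^2\right].
\ee
The factors $(1+\bar n)^{-1}$ cancel the partition function of the incoming radiation. Since $\hbar\omega|\alpha|^2$ is the classical energy radiated into the mode, the product over modes gives
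\be
W=4\pi(\mu^2-M^2)-\int_0^\infty\frac{d\omega}{\omega}\left(1-e^{-\beta\omega}\right)\frac{d{\cal E}}{d\omega}+O(E^3/M)\;.
\label{second}
\ee
Here $d{\cal E}/d\omega$ is the gravitational-wave spectrum sent to infinity when the dust falls, by itself, into the hole.\footnote{Electromagnetic corrections to the emission of charged quanta are studied in \cite{PCM,Koi}. The term found here is gravitational and appears in the leading exponent.}

\par
This spectrum can be read off from the solution that we already have. We allow any time dependence of the flux $\Phi$, write $Q=1+q$, and expand in orthonormal spherical harmonics. To first order $K=1-(\nabla^2+2)q$, so equation (\ref{rt}) becomes
\be
12M\,\partial_uq_{\ell k}+D_\ell\,q_{\ell k}=-16\pi\Phi_{\ell k}\;,\qquad D_\ell=(\ell-1)\ell(\ell+1)(\ell+2)\;,
\ee
where $k$ is the azimuthal number. With $\tilde q(\omega)=\int e^{i\omega u}q\,du$, the solution for $\ell\ge2$ is
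\be
\tilde q_{\ell k}=-\frac{16\pi\,\tilde\Phi_{\ell k}}{D_\ell-12iM\omega}\;.
\ee
The Bondi mass is $M\langle Q^3\rangle$ \cite{Sin,MS}. By equation (\ref{rt}), the rate at which it is lost to gravitational waves is, at leading order,
\be
-\frac14\left\langle Q\,\nabla^2K\right\rangle=\frac{1}{16\pi}\sum_{\ell,k}D_\ell\,|q_{\ell k}|^2\;.
\ee
In each multipole the news function is a constant multiple of $q_{\ell k}$. By Parseval's theorem, the spectrum of the wave train on $\omega>0$ is then $\sum D_\ell|\tilde q_{\ell k}|^2/16\pi^2$.

\par
Now reverse this linearized solution in time. It has the plunging dust as its source and the wave train as incoming radiation. Nothing emerges from the past horizon, and nothing reaches future null infinity. To obtain the plunge with no incoming radiation, subtract the source-free solution that has the same incoming waves and nothing from the past horizon. The only outgoing radiation is then the part of those waves that the hole reflects. Writing ${\cal R}_\ell(\omega)$ for the reflection amplitude of the Zerilli equation \cite{Zer}, so that $1-|{\cal R}_\ell|^2$ is the graviton greybody factor, we find
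\be
\frac{d{\cal E}}{d\omega}=\sum_{\ell\ge2}\sum_k\frac{16\,D_\ell\,|{\cal R}_\ell(\omega)|^2}{D_\ell^2+144M^2\omega^2}\;|\tilde\Phi_{\ell k}(\omega)|^2\;.
\label{spec}
\ee
As a check, a point particle has $\sum_k|\tilde\Phi_{\ell k}|^2=(2\ell+1)E^2/4\pi$. Since $|{\cal R}_\ell(0)|=1$, the zero-frequency limit is $4(2\ell+1)E^2/\pi D_\ell$ in each multipole. This equals $0.265E^2$ for $\ell=2$ and sums to $4E^2/3\pi$, in agreement with \cite{Sma,CL}.\footnote{An approximate proportionality between plunge spectra and the reflection probability was observed in \cite{Osh,RDP}. For radial null sources, equation (\ref{spec}) is exact in linear perturbation theory.}

\par
For a thin shell $\tilde\Phi_{\ell k}=\eps_{\ell k}$, and equations (\ref{second}) and (\ref{spec}) give the complete second-order exponent,
\be
W=-8\pi ME+4\pi\left(E^2-\bP^2\right)-\sum_{\ell\ge2}c_\ell\sum_k|\eps_{\ell k}|^2+O(E^3/M)\;,
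\label{final}
\ee
\be
c_\ell=16D_\ell\int_0^\infty\frac{d\omega}{\omega}\;\frac{\left(1-e^{-8\pi M\omega}\right)|{\cal R}_\ell(\omega)|^2}{D_\ell^2+144M^2\omega^2}\;.
\label{cl}
\ee
The $c_\ell$ are strictly positive pure numbers. Only the monopole term $4\pi E^2$ appears in equation (\ref{mv}). The dipole supplies the recoil, and every higher multipole lowers the probability further. Thus, for small $E/M$, any fixed shape with multipoles $\ell\ge2$ is emitted with exponentially smaller probability than $\exp(\Delta S)$, even when $\Delta S$ includes the recoil.

\par
Equation (\ref{final}) can be tested against the all-orders lower bound. Using $|{\cal R}_\ell|\le1$ and $1-e^{-x}\le x$ in equation (\ref{cl}), we get $c_\ell\le16\pi^2/3$. Expanding equation (\ref{main}) gives, independently,
\be
W_{ex}=-8\pi ME+4\pi\left(E^2-\bP^2\right)-\frac{16\pi^2}{3}\sum_{\ell\ge2}\sum_k|\eps_{\ell k}|^2+O(E^3/M)\;.
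\ee
The monopole and dipole terms agree, and the remaining coefficient is exactly the limiting value just found.

\par
The contrast with equation (\ref{mv}) is greatest for a single massless quantum. In that case $|\bP|=E$ and $\mu^2=M^2-2ME$.\footnote{This elementary relation is also used in the recent study of recoil \cite{Sto}.} The upper bound becomes
\be
W\le-8\pi ME\;,
\label{single}
\ee
to all orders and for any impact parameter. Back-reaction can therefore never raise the exponent above Hawking's value. This is true of an $s$-wave quantum as well, because summing over directions changes only the prefactor. The enhancement $4\pi E^2$ belongs to isotropic shells of many quanta.

\par
The derivation of equation (\ref{second}) applies equally to a test particle on a radial null geodesic. Through second order it gives
\be
W=-8\pi ME-CE^2\;,\qquad C=\frac{1}{4\pi}\sum_{\ell\ge2}(2\ell+1)\,c_\ell>0\;.
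\ee
The sum converges because $|{\cal R}_\ell|\le1$ implies $c_\ell=O(\ell^{-4}\ln\ell)$.\footnote{For a rough estimate, which is not used elsewhere, one may follow \cite{CL} and replace $|{\cal R}_\ell|^2$ by a step at the fundamental quasinormal frequency, $M\omega_\ell\approx0.37,\,0.60,\,0.81,\dots$. Then $c_\ell\approx16D_\ell^{-1}[\ln(8\pi M\omega_\ell)+0.58]$ and $C\approx1.3$.} Similarly, for two such quanta separated by an angle $\theta$ and a retarded time $\Delta u$, the cross term in equations (\ref{second}) and (\ref{spec}) is
\be
W_{12}-W_1-W_2=E_1E_2\left[8\pi(1-\cos\theta)-\frac{1}{2\pi}\sum_{\ell\ge2}(2\ell+1)\,c_\ell(\Delta u)\,P_\ell(\cos\theta)\right].
\label{corr}
\ee
Here $P_\ell$ is a Legendre polynomial, and $c_\ell(\Delta u)$ is the integral (\ref{cl}) with a factor $\cos\omega\Delta u$ inserted. The correlation $8\pi E_1E_2$ of the spherical model \cite{Zha} is recovered as the angular average of this expression.

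\par
We close with the scope of these results and their bearing on unitarity. We have treated only the Schwarzschild hole of four-dimensional general relativity, and only the leading exponent. For profiles other than (\ref{kin}), we have bounded $W$ beyond second order but have not evaluated it, nor shown that the upper bound is strict at every finite $E/M$. As for unitarity, the form $\exp(\Delta S)$ has been read as a sign that evaporation preserves information \cite{Par,MV}. Our inclusive results assume the reciprocity relation (\ref{recip}), so they offer no independent evidence on that question. They do show that a reversible theory departs from $\exp(\Delta S)$ by a definite amount. At second order, that amount is fixed by the gravitational waves that would be radiated if the emitted matter were dropped back into the hole.

\newpage

\begin{thebibliography}{99}
\bibitem{MV} A.J.M. Medved and E.C. Vagenas, Mod. Phys. Lett. A {\bf 20}, 2449 (2005) [gr-qc/0504113].
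\bibitem{KW} P. Kraus and F. Wilczek, Nucl. Phys. B {\bf 433}, 403 (1995).
\bibitem{KK} E. Keski-Vakkuri and P. Kraus, Nucl. Phys. B {\bf 491}, 249 (1997).
\bibitem{PW} M.K. Parikh and F. Wilczek, Phys. Rev. Lett. {\bf 85}, 5042 (2000).
\bibitem{SP} K. Srinivasan and T. Padmanabhan, Phys. Rev. D {\bf 60}, 024007 (1999).
\bibitem{Rev} L. Vanzo, G. Acquaviva and R. Di Criscienzo, Class. Quantum Grav. {\bf 28}, 183001 (2011).
\bibitem{Haw} S.W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{Van} M. Angheben, M. Nadalini, L. Vanzo and S. Zerbini, JHEP {\bf 0505}, 014 (2005).
\bibitem{SK} S. Sarkar and D. Kothawala, Phys. Lett. B {\bf 659}, 683 (2008).
\bibitem{Pil} T. Pilling, Phys. Lett. B {\bf 660}, 402 (2008).
\bibitem{Agu} M.A. Aguirre Cort\'es, M. Bravo-Gaete, J.A. M\'endez-Zavaleta and E. Rojas Marcial, arXiv:2611.23376.
\bibitem{MP} S. Massar and R. Parentani, Nucl. Phys. B {\bf 575}, 333 (2000).
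\bibitem{ST} J.M.M. Senovilla and R. Torres, arXiv:1409.6044.
\bibitem{RT} I. Robinson and A. Trautman, Proc. Roy. Soc. Lond. A {\bf 265}, 463 (1962).
\bibitem{PS} J. Podolsk\'y and O. Sv\'{\i}tek, gr-qc/0506016.
\bibitem{Chr} P.T. Chru\'sciel, Commun. Math. Phys. {\bf 137}, 289 (1991); Proc. Roy. Soc. Lond. A {\bf 436}, 299 (1992).
\bibitem{CS} P.T. Chru\'sciel and D.B. Singleton, Commun. Math. Phys. {\bf 147}, 137 (1992).
\bibitem{Sin} D.B. Singleton, Class. Quantum Grav. {\bf 7}, 1333 (1990).
\bibitem{MS} R.P. Macedo and A. Saa, Phys. Rev. D {\bf 78}, 104025 (2008).
\bibitem{HH} J.B. Hartle and S.W. Hawking, Phys. Rev. D {\bf 13}, 2188 (1976).
\bibitem{Haw2} S.W. Hawking, Phys. Rev. D {\bf 13}, 191 (1976).
\bibitem{GH} G.W. Gibbons and S.W. Hawking, Phys. Rev. D {\bf 15}, 2752 (1977).
\bibitem{BH} C. Barrab\`es and P.A. Hogan, gr-qc/0012024.
\bibitem{Kin} W. Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).
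\bibitem{Dam} W.B. Bonnor, Class. Quantum Grav. {\bf 11}, 2007 (1994); T. Damour, Class. Quantum Grav. {\bf 12}, 725 (1995).
\bibitem{PCM} D.N. Page, B.J. Carr and J.H. MacGibbon, arXiv:0709.2381.
\bibitem{Koi} E. Koivu {\it et al.}, arXiv:2408.17423.
\bibitem{Zer} F.J. Zerilli, Phys. Rev. Lett. {\bf 24}, 737 (1970).
\bibitem{Sma} L. Smarr, Phys. Rev. D {\bf 15}, 2069 (1977).
\bibitem{CL} V. Cardoso and J.P.S. Lemos, Phys. Lett. B {\bf 538}, 1 (2002) [gr-qc/0202019].
\bibitem{Osh} N. Oshita, Phys. Rev. D {\bf 109}, 104028 (2024).
\bibitem{RDP} R.F. Rosato, K. Destounis and P. Pani, Phys. Rev. D {\bf 110}, L121501 (2024).
\bibitem{Sto} ``Stochastic Supertranslation Memory of Evaporating Black Holes,'' arXiv:2612.18332.
\bibitem{Zha} B. Zhang, Q.-y. Cai, L. You and M.-s. Zhan, Phys. Lett. B {\bf 675}, 98 (2009).
\bibitem{Par} M.K. Parikh, hep-th/0405160.
\end{thebibliography}

\end{document}
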